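# A model 2-category of Quillen model categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hovey asked for a model 2-category whose objects are model categories and whose weak equivalences are the Quillen equivalences. Barton observed that the 2-category of all model categories lacks pullbacks, and obtained a model 2-category by admitting objects that fail the two-out-of-three axiom. We show that all of Quillen's axioms can be kept.

Call a combinatorial model category *effective* if every object is cofibrant and its cofibrations are the regular monomorphisms, are closed under filtered colimits and have effective unions. Effective simplicial model categories, with all simplicial left Quillen functors between them, form a complete and cocomplete 2-category. It carries a model structure whose weak equivalences are the Quillen equivalences, and every combinatorial model category is Quillen equivalent to one of its objects. We prove the corresponding theorem over any effective symmetric monoidal model category.

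We also show that some size restriction is unavoidable: the homotopy category of *all* model categories is not the homotopy category of any model 2-category.

## 1 Introduction

### 1.1 Hovey's question

A model category presents a homotopy theory, and a Quillen equivalence identifies two presentations. Model categories therefore stand to Quillen equivalences as spaces stand to weak homotopy equivalences. Hovey proposed making this analogy into a theorem [H, Problem 8.1].

**Question 1.1.1.** Do model categories and left Quillen functors form a model 2-category whose weak equivalences are the Quillen equivalences?

We use Barton's definition [B, Chapter 7]. A *model 2-category* has all small weighted limits and colimits, in the bicategorical sense, and satisfies Quillen's axioms with diagrams commuting up to coherent isomorphism.

Barton showed that the 2-category of all model categories, or of all combinatorial ones, lacks pullbacks [B, §1.2]. He therefore enlarged it. For a tractable symmetric monoidal model category $V$, he constructed a model structure on the 2-category $V\mathbf{CPM}$ of combinatorial $V$-*premodel* categories, which have two weak factorization systems but need not satisfy two-out-of-three. The limits, colimits and factorizations of that theory are only guaranteed to be premodel categories.

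Two questions remain. Can some other enlargement handle model categories that are not combinatorial? And in the combinatorial case, is it necessary to leave the world of model categories at all? We answer both in the negative.

### 1.2 An obstruction for arbitrary model categories

Let $\operatorname{Ho}\mathbf{Mod}$ be the localization at the Quillen equivalences of the category of all model categories and isomorphism classes of left Quillen functors, formed in a larger universe. A *weak pullback* is a square with the existence part of the universal property of a pullback. In a model 2-category, homotopy pullbacks become weak pullbacks in the homotopy category.

**Theorem 1.2.1.** *The category $\operatorname{Ho}\mathbf{Mod}$ has neither weak pullbacks nor weak pushouts. Hence it is not equivalent to the homotopy category of a model 2-category. The same holds for simplicial model categories and simplicial left Quillen functors.*

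*Proof.* Let $P$ be the ordered class consisting of the small ordinals followed by a reversed copy of them:
$$0<1<\dots<\alpha<\dots<\alpha^*<\dots<1^*<0^*.$$
It has all small meets and joins. Let $A_1$ consist of the ordinals and the $\alpha^*$ with $\alpha$ odd. Let $A_2$ consist of the ordinals and the $\alpha^*$ with $\alpha$ an even successor. Each $A_i$ is coreflective in $P$, so it is complete and cocomplete and its inclusion is a left adjoint. The intersection $A_1\cap A_2$ is the class of ordinals. Give these categories, and $[1]=\{0<1\}$, the model structures whose weak equivalences are the isomorphisms.

Suppose $W$ is a weak pullback of $A_1\to P\leftarrow A_2$. Every morphism of $\operatorname{Ho}\mathbf{Mod}$ induces a left adjoint between homotopy categories, up to isomorphism. So we obtain a left adjoint $u:\operatorname{Ho}W\to P$ whose values are ordinals. Let $g$ be its right adjoint.

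For each ordinal $\beta$, the functor $[1]\to P$ with values $0$ and $\beta$ factors as a left adjoint through both $A_i$. It therefore factors through $u$, so $\beta=u(w)$ for some $w$. The inequality $u(w)\le0^*$ gives a map $w\to g(0^*)$, whence $\beta\le ug(0^*)$. Thus $ug(0^*)$ is a largest ordinal, which is absurd. The dual argument excludes weak pushouts.

These ordered classes are simplicial model categories, with $K\otimes x=x$ for nonempty $K$, and left adjoints between them are simplicial. This proves the last assertion. ∎

The mechanism is the failure of intersections of reflective subcategories to be reflective, studied by Adámek and Rosický [AR2].

### 1.3 Effective model categories

We now restrict to combinatorial model categories. We call a regular monomorphism an *embedding*.

**Definition 1.3.1.** A locally presentable category is *effective* if:

- **(E1)** $\emptyset\to X$ is an embedding for every $X$;
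- **(E2)** embeddings are closed under composition and pushout;
- **(E3)** embeddings are closed under filtered colimits in the arrow category;
- **(E4)** for embeddings $A\to C\leftarrow B$, the map $A\amalg_{A\times_CB}B\to C$ is an embedding.

A combinatorial model or premodel category is *effective* if its underlying category is effective and its cofibrations are exactly the embeddings.

**Example 1.3.2.** Grothendieck toposes, their categories of pointed objects, and Grothendieck abelian categories are effective, and all their monomorphisms are embeddings. So every Cisinski model structure [Ci] is effective, as is the injective model structure on complexes in a Grothendieck category. Effective symmetric monoidal model categories include $\mathrm{Kan}$ (simplicial sets with the Kan–Quillen structure), pointed simplicial sets, the Joyal model structure, and chain complexes over a field.

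Write $V\mathbf{EM}$ for the 2-category of effective $V$-model categories, all $V$-enriched left Quillen functors, and all $V$-natural transformations. This is our main result.

**Theorem 1.3.3.** *Let $V$ be an effective symmetric monoidal model category.*

1. *The 2-category $V\mathbf{EM}$ is complete and cocomplete.*
2. *It is a model 2-category whose weak equivalences are the Quillen equivalences. Every object is fibrant.*
3. *Every combinatorial $V$-model category receives a $V$-enriched left Quillen equivalence from an effective one. The homotopy category of $V\mathbf{EM}$ is the localization of all combinatorial $V$-model categories at the Quillen equivalences.*
4. *The inclusion $V\mathbf{EM}\to V\mathbf{CPM}$ is a right Quillen equivalence.*

Every combinatorial model category is Quillen equivalent to a simplicial combinatorial one [D]. Taking $V=\mathrm{Kan}$, we obtain a model 2-category that consists entirely of Quillen model categories and contains a presentation of every combinatorial homotopy theory. As in Barton's theorem, the functors are enriched. We do not determine whether a full sub-2-category of unenriched model categories could serve.

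The main difficulty is the construction of colimits. A colimit in $V\mathbf{CPM}$ of effective model categories usually has non-cofibrant objects, and it need not be effective. We repair it by changing its underlying category, freely adjoining images and intersections. This can be done on objects of bounded size, and (E3) and (E4) then control all larger objects. The result is a reflection onto $V\mathbf{EM}$, constructed in Section 4.

The reflection may change the homotopy theory, so we also need to know that it is harmless on the cell complexes used in factorizations. In Section 5 we show that these *colimits* can be rewritten as iterated *limits*, which makes them effective already. Section 6 completes the proof.

We use Barton's theorem as an input; its fibrations are adapted from Szumiło's [S]. Effective unions are due to Barr [Ba], and their use for cofibrant generation goes back to Barr and Beke [Be]. Freely imposing exactness conditions is familiar from classifying toposes and from Garner and Lack [GL]. Quillen equivalent replacements with every object cofibrant were constructed by Dugger [D] and Ching and Riehl [CR]. Pavlov [P] identified the localization of combinatorial model categories with presentable ∞-categories. These last three results concern the homotopy theory and do not provide a model structure on a 2-category of model categories.

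## 2 Premodel categories

This section records what we use from [B]. Fix $V$ as in Theorem 1.3.3. All its objects are cofibrant, so it is tractable and has cofibrant unit. Let $I_V$ and $J_V$ be generating cofibrations and generating acyclic cofibrations, and write $\square$ for the pushout product.

A *premodel category* is a complete and cocomplete category with weak factorization systems $(\mathsf C,\mathsf{AF})$ and $(\mathsf{AC},\mathsf F)$ such that $\mathsf{AC}\subset\mathsf C$. The members of $\mathsf{AC}$ and $\mathsf{AF}$ are called *anodyne*. It is *combinatorial* if it is locally presentable and both systems are generated by sets.

An object of $V\mathbf{CPM}$ is a combinatorial premodel category with an action of $V$ by a Quillen bifunctor. A morphism is a $V$-linear left adjoint preserving $\mathsf C$ and $\mathsf{AC}$. We write $\mathbf{Hom}(M,N)$ for the category of morphisms. Combinatorial $V$-model categories form a full sub-2-category.

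**(B1)** [B, §§4.4–4.5, Chapter 6] The 2-category $V\mathbf{CPM}$ is complete and cocomplete. Limits are computed on underlying categories, with cofibrations and anodyne cofibrations detected by the projections. The underlying category of a conical colimit is the limit of the diagram of right adjoints, and its (anodyne) cofibrations are generated by the images of those of the terms. A cocone is a colimit if it is one after forgetting the actions.

**(B2)** [B, Chapter 6] Any set of morphisms in an object of $V\mathbf{CPM}$ can be universally made cofibrations, or anodyne cofibrations, without changing the underlying category or the action.

**(B3)** [B, Chapter 6, §8.2] For a sufficiently large regular cardinal $\lambda$, let $V\mathbf{CPM}_\lambda$ be the following sub-2-category. Its objects are locally $\lambda$-presentable, have generating (anodyne) cofibrations between $\lambda$-compact objects, and have actions preserving $\lambda$-compactness. Its morphisms are those preserving $\lambda$-compact objects. It is closed under colimits, and any given object lies in it for large $\lambda$.

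If $S$ is a set of its morphisms, each of its objects $M$ admits an $S$-cell morphism $M\to M'$ within it such that $M'$ has the extension property for $S$ in $V\mathbf{CPM}_\lambda$.

**(B4)** [B, §3.4] A map between cofibrant objects is a *left weak equivalence* if every left Quillen functor to a model category sends it to a weak equivalence. These maps satisfy two-out-of-three and two-out-of-six, and include the anodyne cofibrations between cofibrant objects. In a model category they are the usual weak equivalences between cofibrant objects.

**(B5)** [B, §§9.3–9.4] Call $M$ *saturated* if every cofibration between cofibrant objects that is a left weak equivalence is anodyne. Every $M$ has a weak equivalence $M\to\hat M$, in the sense of (B6), to a saturated object. It is obtained by making a set of such cofibrations anodyne. Thus $\hat M$ has the same underlying category, action and cofibrations as $M$, and $\mathbf{Hom}(\hat M,N)=\mathbf{Hom}(M,N)$ when $N$ is a model category.

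**(B6)** [B, Chapter 9] There is a model structure on $V\mathbf{CPM}$. Its fibrant objects are the saturated ones, and its weak equivalences between model categories are the Quillen equivalences. Its generating cofibrations are two morphisms $E$ and $\Lambda$:

- a pushout of $E$ freely adjoins a cofibration $X\to Y$ out of a given cofibrant object $X$;
- a pushout of $\Lambda$ makes a given cofibration between cofibrant objects anodyne.

In both factorizations of a morphism, the first factor can be chosen to be an $\{E,\Lambda\}$-cell morphism.

## 3 Effective categories

### 3.1 Embeddings

A morphism is an embedding exactly when it is the equalizer of its cokernel pair. Epimorphisms are left orthogonal to embeddings.

**Lemma 3.1.1.** *In a locally presentable category, embeddings are closed under composition if and only if every morphism factors as an epimorphism followed by an embedding. In that case they are also closed under pullbacks and retracts.*

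*Proof.* If the factorizations exist, the embeddings are the right class of an orthogonal factorization system, which gives all the closure properties.

Conversely, write $f=me$, where $m$ is the equalizer of the cokernel pair of $f$. Then $m$ is the smallest embedding through which $f$ factors. Suppose $ue=ve$, and let $n$ be the equalizer of $u$ and $v$. Then $f$ factors through the embedding $mn$, so $n$ is invertible and $u=v$. ∎

We call the middle object of this factorization the *image*. The next argument is that of [Ba] and [Be].

**Lemma 3.1.2.** *In an effective category, the embeddings are the left class of a weak factorization system generated by a set.*

*Proof.* Choose a generating set of objects. Let $I$ be the set of embeddings into epimorphic quotients of these objects, up to isomorphism. This is a set because locally presentable categories are wellpowered and co-wellpowered [AR, Chapter 1]. By (E2), (E3) and Lemma 3.1.1, retracts of $I$-cell complexes are embeddings.

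Conversely, let $A\to B$ be an embedding. Well-order the maps from generators to $B$, and let $Q_\alpha\to B$ be their images. Put
$$A_0=A,\qquad A_{\alpha+1}=A_\alpha\amalg_{A_\alpha\times_BQ_\alpha}Q_\alpha,$$
and take colimits at limit ordinals. Each $A_\alpha\to B$ is an embedding by (E3) and (E4). Every map from a generator to $B$ factors through the last of these embeddings, which is therefore epic and hence invertible. So $A\to B$ is an $I$-cell complex. ∎

Intersections are limits, and left adjoints have no general reason to preserve them. The following lemma recognizes them through colimits.

**Lemma 3.1.3.** *Consider a commutative square formed by $j:D\to A$, $k:D\to B$ and $A\to C\leftarrow B$. Put $P=A\amalg_DB$. Suppose $j$ is an embedding and the maps*
$$P\to C,\qquad B\to P,\qquad A\amalg_DA\to(A\amalg_DA)\amalg_DB$$
*are monomorphisms. Then the square is a pullback.*

*Proof.* Suppose $a:T\to A$ and $b:T\to B$ agree in $C$. They then agree in $P$. The two maps $P\to P\amalg_BP=(A\amalg_DA)\amalg_DB$ agree on $B$, so they agree on $a$. By the third monomorphism, $a$ equalizes $A\rightrightarrows A\amalg_DA$. Hence $a=jd$ for a unique $d$. Finally $kd$ and $b$ agree in $P$, so $kd=b$. ∎

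Note that the second and third maps in the lemma are pushouts of $j$ and $k$.

### 3.2 Recovering the two-out-of-three axiom

The next statement is a form of the recognition principle of Cisinski [Ci] and Olschok [O].

**Proposition 3.2.1.** *A saturated object $M$ of $V\mathbf{CPM}$ in which every object is cofibrant is a model category.*

*Proof.* Let $\mathsf W$ be the class of left weak equivalences. It satisfies two-out-of-three, and $\mathsf{AC}=\mathsf C\cap\mathsf W$ by saturation. It remains to prove $\mathsf{AF}=\mathsf F\cap\mathsf W$.

Let $p:X\to Y$ be an anodyne fibration. It has a section $s$ because $Y$ is cofibrant. Tensor $X$ with a cylinder on the unit of $V$. This gives a factorization $X\amalg X\to C\to X$ of the fold map whose first map is a cofibration and whose two ends $i_0,i_1:X\to C$ are anodyne. Lifting against $p$ gives $h:C\to X$ with $hi_0=\mathrm{id}$ and $hi_1=sp$. So $h$, and then $sp$, lies in $\mathsf W$. Since $ps=\mathrm{id}$, two-out-of-six gives $p\in\mathsf W$.

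Conversely, factor $p\in\mathsf F\cap\mathsf W$ as a cofibration $i$ followed by an anodyne fibration $q$. Then $i\in\mathsf C\cap\mathsf W=\mathsf{AC}$, so $p$ is a retract of $q$. ∎

Thus $V\mathbf{EM}$ consists precisely of the effective objects of $V\mathbf{CPM}$ that are fibrant.

## 4 The effective reflection

The goal of this section is the following result.

**Theorem 4.0.1.**  *Every $M$ in $V\mathbf{CPM}$ has a morphism $\eta_M:M\to LM$, with $LM$ in $V\mathbf{EM}$, such that*
$$\mathbf{Hom}(LM,N)\to\mathbf{Hom}(M,N)$$
*is an equivalence for every $N$ in $V\mathbf{EM}$.*

The construction takes place at one cardinal $\lambda$, but the universal property must hold for targets $N$ of every size. We first impose the axioms on $\lambda$-compact objects, and then show that they propagate.

### 4.1 The axioms as lifting properties

Fix an uncountable regular $\lambda$ large enough for (B3). A *configuration type* is a $\lambda$-small category $D$ together with a set of conditions on $D$-diagrams. Each condition requires a specified map between $\lambda$-small colimits of the diagram to be a cofibration, or to be an isomorphism.

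Every configuration type is represented by an object of $V\mathbf{CPM}_\lambda$. Start with $V^{D^{\mathrm{op}}}$, with only the isomorphisms as cofibrations. The category of morphisms from this object to $N$ is equivalent to $N^D$. Impose an isomorphism condition by a pushout along the morphism $V^{[1]^{\mathrm{op}}}\to V$ that classifies an identity arrow. Impose a cofibration condition by (B2).

For every $N$, morphisms from the resulting object to $N$ form the full subcategory of $N^D$ on the diagrams satisfying the conditions. If $N$ lies in $V\mathbf{CPM}_\lambda$, the morphisms in $V\mathbf{CPM}_\lambda$ correspond to the diagrams of $\lambda$-compact objects.

Being an epimorphism is an allowed condition, since it says that the codiagonal is invertible. So is the equality of two maps, since it says that their coequalizer map is invertible. Consider the following rules.

- **(R1)** Given an object $X$, the map $\emptyset\to X$ is a cofibration.
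- **(R2)** Given a morphism, it factors as an epimorphism followed by a cofibration.
- **(R3)** Given a cofibration $m:A\to B$ and $y,y':X\to A$ with $my=my'$, we have $y=y'$.
- **(R4)** Given a cofibration $m:A\to B$ and $x:X\to B$ equalizing $B\rightrightarrows B\amalg_AB$, there is $y:X\to A$ with $my=x$.
- **(R5)** Given cofibrations $A\to C\leftarrow B$, there are cofibrations $D\to A$ and $D\to B$ completing a commutative square such that $A\amalg_DB\to C$ is a cofibration.
- **(R6)** Given a chain in the arrow category, indexed by an infinite regular cardinal $\gamma<\lambda$, whose terms are cofibrations, its colimit is a cofibration.

The hypothesis of each rule is a configuration type, and so is the hypothesis together with the conclusion. Forgetting the conclusion is represented by a morphism of $V\mathbf{CPM}_\lambda$. Let $S$ be the set of these morphisms.

**Lemma 4.1.1.** *If $N$ is effective, then $\mathbf{Hom}(-,N)$ sends each member of $S$ to an equivalence of categories.*

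*Proof.* Rules (R1), (R3) and (R6) hold in $N$ and add no data. The factorization in (R2) exists by Lemma 3.1.1, and it is unique and functorial by orthogonality. The map $y$ in (R4) exists, and it is unique and natural because $m$ is monic.

For (R5), the pullback is a solution by (E4) and Lemma 3.1.1. By (E2) and Lemma 3.1.3, every solution is the pullback. So each morphism of cospans extends uniquely to the completed squares. ∎

### 4.2 From compact objects to all objects

**Proposition 4.2.1.** *Let $M$ be an object of $V\mathbf{CPM}_\lambda$ with the extension property for $S$ in $V\mathbf{CPM}_\lambda$. Then the underlying category of $M$ is effective, and every cofibration of $M$ is an embedding. Every embedding is a $\lambda$-filtered colimit of cofibrations between $\lambda$-compact objects.*

*Proof.* The hypothesis says that the rules hold for $\lambda$-compact data, with $\lambda$-compact solutions. Call a cofibration between $\lambda$-compact objects *small*. We use two facts about locally $\lambda$-presentable categories. Finite limits commute with $\lambda$-filtered colimits. Every diagram of $\lambda$-small shape is a $\lambda$-filtered colimit of diagrams of $\lambda$-compact objects of the same shape (see [B, §4.5]).

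The first fact shows that embeddings are closed under $\lambda$-filtered colimits. Equalizers can be tested on $\lambda$-compact objects, so (R3) and (R4) show that small cofibrations are embeddings.

*Factorizations.* By (R2), a morphism $f$ between $\lambda$-compact objects is an epimorphism $e(f)$ followed by a small cofibration $m(f)$. This factorization is functorial, by orthogonality. Write an arbitrary morphism as a $\lambda$-filtered colimit $f=\operatorname{colim}f_a$ of such morphisms. Then $f$ is the epimorphism $\operatorname{colim}e(f_a)$ followed by the embedding $\operatorname{colim}m(f_a)$. By Lemma 3.1.1, embeddings are closed under composition.

If $f$ is itself an embedding, the first factor is invertible. So for *every* such presentation of an embedding,
$$f\cong\operatorname{colim}_a m(f_a).\tag{$*$}$$
This proves the last assertion of the proposition.

*Axiom (E1).* Write $X$ as a $\lambda$-filtered colimit of $\lambda$-compact objects and apply (R1).

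*Pushouts.* Let $A\to B$ be an embedding and $A\to X$ any map. Present $B\leftarrow A\to X$ as a $\lambda$-filtered colimit of $\lambda$-compact spans $B_a\leftarrow A_a\to X_a$. Let $A'_a$ be the image of $A_a\to B_a$, and put $X'_a=X_a\amalg_{A_a}A'_a$. By $(*)$, the spans $B_a\leftarrow A'_a\to X'_a$ have the same colimit as before. Hence $X\to X\amalg_AB$ is the colimit of the small cofibrations $X'_a\to X'_a\amalg_{A'_a}B_a$. This completes (E2).

*Axiom (E3).* By the standard reduction of filtered colimits to chains [AR, 1.5–1.7], it suffices to consider a chain $(f_i)_{i<\gamma}$ of embeddings with $\gamma$ an infinite regular cardinal. If $\gamma\ge\lambda$, the chain is $\lambda$-filtered and we are done. Otherwise present the whole chain as a $\lambda$-filtered colimit of chains $(f_{i,a})_{i<\gamma}$ of morphisms between $\lambda$-compact objects. By $(*)$,
$$\operatorname{colim}_if_i\cong\operatorname{colim}_a\operatorname{colim}_i m(f_{i,a}).$$
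Each inner colimit on the right is a small cofibration by (R6). The outer one is $\lambda$-filtered.

*Axiom (E4).* By $(*)$, a cospan of embeddings $A\to C\leftarrow B$ is a $\lambda$-filtered colimit of cospans of small cofibrations $A_a\to C_a\leftarrow B_a$. Apply (R5) to obtain $D_a$. Pushouts of small cofibrations along maps to $\lambda$-compact objects are small cofibrations, hence embeddings. Lemma 3.1.3 therefore identifies $D_a$ with $A_a\times_{C_a}B_a$. In particular $D_a$ is functorial in $a$, with colimit $A\times_CB$. The map in (E4) is the colimit of the small cofibrations $A_a\amalg_{D_a}B_a\to C_a$, so it is an embedding.

Finally, the embeddings form the left class of a weak factorization system by Lemma 3.1.2. This class contains the generating cofibrations of $M$, which are small. So it contains all the cofibrations. ∎

**Warning 4.2.2.** The proposition does not say that every embedding is a cofibration. The generating set in Lemma 3.1.2 involves objects that need not be $\lambda$-compact. We adjoin the missing cofibrations in a separate step.

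### 4.3 Limits and colimits

*Proof of Theorem 4.0.1.* Choose $\lambda$ with $M$ in $V\mathbf{CPM}_\lambda$. By (B3) there is an $S$-cell morphism $M\to M'$ to an object satisfying the hypothesis of Proposition 4.2.1. Let $N$ be any object of $V\mathbf{EM}$. Colimits in $V\mathbf{CPM}_\lambda$ are colimits in $V\mathbf{CPM}$, so Lemma 4.1.1 gives
$$\mathbf{Hom}(M',N)\simeq\mathbf{Hom}(M,N).$$

Let $I$ be a set generating the embeddings of $M'$, and let $J'$ generate its anodyne cofibrations. If $i$ is a cofibration of $V$ and $m$ is an embedding, then $i\mathbin\square m$ is an embedding. Indeed $m$ is a filtered colimit of cofibrations $m_a$, each $i\mathbin\square m_a$ is a cofibration and hence an embedding, and (E3) applies.

Define $M''$ on the same category, with the same action. Its cofibrations are the embeddings, and its anodyne cofibrations are generated by $J'\cup(J_V\mathbin\square I)$. These generators are embeddings, so $M''$ is a premodel category. The action is a Quillen bifunctor. The remaining conditions to check are that $I_V\mathbin\square J'$ and $I_V\mathbin\square J_V\mathbin\square I$ are anodyne, and these hold because $M'$ is a $V$-premodel category and $V$ is monoidal. Thus $M''$ is an effective object of $V\mathbf{CPM}$.

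A morphism $M'\to N$ sends each embedding to a filtered colimit of cofibrations. This is a cofibration by (E3) *in $N$*, whatever the size of $N$. Being $V$-linear, the morphism then sends $J_V\mathbin\square I$ to anodyne cofibrations. Hence $\mathbf{Hom}(M'',N)=\mathbf{Hom}(M',N)$.

Let $LM$ be the saturation of $M''$ given by (B5). It is effective and saturated, so it is a model category by Proposition 3.2.1. Moreover $\mathbf{Hom}(LM,N)=\mathbf{Hom}(M'',N)$. ∎

**Corollary 4.3.1.** *The sub-2-category $V\mathbf{EM}$ is closed in $V\mathbf{CPM}$ under weighted limits and retracts. It is complete and cocomplete.*

*Proof.* Call $N$ *local* if $\mathbf{Hom}(-,N)$ sends every $\eta_M$ to an equivalence. Local objects include those of $V\mathbf{EM}$, and they are closed under weighted limits and retracts.

If $N$ is local, there is $r:LN\to N$ with $r\eta_N\cong\mathrm{id}$. Then $\eta_Nr\eta_N\cong\eta_N$, so $\eta_Nr\cong\mathrm{id}$ by the universal property of $LN$. Thus $N\simeq LN$ lies in $V\mathbf{EM}$.

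Colimits in $V\mathbf{EM}$ are obtained by applying $L$ to colimits in $V\mathbf{CPM}$. ∎

## 5 Cell complexes

We now show that attaching the cells of (B6) preserves effectiveness. This is where we need $V$ itself to be effective.

### 5.1 Attaching one cofibration

Let $X$ be a cofibrant object of $N\in V\mathbf{CPM}$. Write $N[X]$ for the category of triples
$$(Z,K,\varphi),\qquad Z\in N,\quad K\in V,\quad\varphi:K\otimes X\to Z.$$
It is locally presentable. Its colimits are componentwise, and we let $V$ act componentwise. The functor $j:N\to N[X]$ given by $jZ=(Z,\emptyset)$ is left adjoint to the first projection. Put $Y=(X,1_V,\mathrm{id})$. There is an evident map $jX\to Y$, and maps $K'\otimes Y\to(Z,K,\varphi)$ correspond to maps $K'\to K$.

**Lemma 5.1.1.** *The pushout of $E$ along $X$ has underlying $V$-category $N[X]$. Its cofibrations are generated by the images under $j$ of those of $N$, together with $I_V\mathbin\square(jX\to Y)$.*

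*Proof.* There is a natural isomorphism
$$(Z,K,\varphi)\cong jZ\amalg_{K\otimes jX}(K\otimes Y).$$
So a $V$-linear left adjoint out of $N[X]$ is determined by its restriction $F$ to $N$ and the image $FX\to Y'$ of $jX\to Y$. Conversely, any such pair defines one by the formula $FZ\amalg_{K\otimes FX}(K\otimes Y')$. This is the required universal property of the underlying $V$-category. The description of the cofibrations follows from (B1). ∎

### 5.2 Cell complexes as limits

**Proposition 5.2.1.** *If $M$ is an effective object of $V\mathbf{CPM}$ and $M\to M'$ is an $\{E,\Lambda\}$-cell morphism, then $M'$ is effective.*

*Proof.* Attach the cells one at a time, giving a sequence $(M_\beta)_{\beta\le\gamma}$ from $M$ to $M'$. Effectiveness depends only on the underlying category and the cofibrations. A pushout of $\Lambda$ changes neither these nor the action. By (B1) we may therefore disregard those stages and assume $M_{\alpha+1}=M_\alpha[X_\alpha]$. Write $Y_\alpha$ for the newly attached object.

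At a limit ordinal, (B1) computes the underlying category as the inverse limit along the projections. Inductively, an object $A$ of $M_\beta$ consists of an object $A_\circ$ of $M$ and, for each $\alpha<\beta$, an object $A_\alpha$ of $V$ with a map
$$A_\alpha\otimes X_\alpha\to A|_\alpha.$$
Here $A|_\alpha\in M_\alpha$ denotes the components that precede $\alpha$. The functor $j:M_\alpha\to M_\beta$ extends by initial objects and is left adjoint to this truncation. Colimits are componentwise. So is the action, by the last sentence of (B1), since the componentwise action makes each $j$ linear.

Call a map a *componentwise cofibration* if its components are cofibrations in $M$ and in $V$. We prove two claims.

*The category $M_\beta$ is effective, and its embeddings are the componentwise cofibrations.* For an effective $N$, let $N^\sharp$ have the same cofibrations, all of them anodyne. This is a $V$-model category in which every map is a weak equivalence, and it belongs to $V\mathbf{EM}$.

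Put $P_0=M^\sharp$. Let $P_{\alpha+1}$ be the comma object in $V\mathbf{CPM}$ of the cospan
$$V^\sharp\xrightarrow{\ -\otimes X_\alpha\ }P_\alpha\xleftarrow{\ \mathrm{id}\ }P_\alpha.$$
At limit ordinals, take the inverse limit along the projections. By induction and (B1), $P_\beta$ has the same underlying $V$-category as $M_\beta$. Its cofibrations are the componentwise ones, and they are all anodyne. In particular $-\otimes X_\alpha$ is left Quillen, so the next step is defined. Every $P_\beta$ lies in $V\mathbf{EM}$ by Corollary 4.3.1. This proves the claim.

*The cofibrations of $M_\beta$ are the componentwise cofibrations.* The generators supplied by Lemma 5.1.1 and (B1) are componentwise cofibrations, so all cofibrations are.

Conversely, let $A\to B$ be a componentwise cofibration. For $\alpha\le\beta$ put
$$B^\alpha=A\amalg_{j(A|_\alpha)}j(B|_\alpha).$$
This object has the components of $B$ before position $\alpha$ and those of $A$ from position $\alpha$ onward. The sequence is continuous and ends at $B^\beta=B$. The map $A\to B^0$ is a pushout of $j(A_\circ\to B_\circ)$.

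The structure map of $B$ gives $B_\alpha\otimes jX_\alpha\to B^\alpha$, and the identity of $A_\alpha$ gives $A_\alpha\otimes jY_\alpha\to B^\alpha$. These agree on $A_\alpha\otimes jX_\alpha$. Comparing components shows that they exhibit $B^\alpha\to B^{\alpha+1}$ as a pushout of
$$(A_\alpha\to B_\alpha)\mathbin\square(jX_\alpha\to jY_\alpha).$$
So $A\to B$ is a cofibration of $M_\beta$. ∎

## 6 The model 2-category $V\mathbf{EM}$

Define a morphism of $V\mathbf{EM}$ to be a cofibration, fibration or weak equivalence if it is one in $V\mathbf{CPM}$.

**Lemma 6.0.1.** *Let $M\to N$ be a morphism of $V\mathbf{CPM}$ with $M$ effective and $N$ fibrant. Both of its factorizations can be chosen with middle object in $V\mathbf{EM}$.*

*Proof.* In either factorization $M\to P\to N$ provided by (B6), the first map is an $\{E,\Lambda\}$-cell morphism. So $P$ is effective by Proposition 5.2.1. The second map is a fibration, so $P$ is fibrant. By Proposition 3.2.1, $P$ is a model category. ∎

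*Proof of Theorem 1.3.3.* Part (1) is Corollary 4.3.1.

For (2), the two-out-of-three, retract and lifting axioms are inherited by any full sub-2-category of $V\mathbf{CPM}$. Lemma 6.0.1 supplies the factorizations. The retract argument then shows that the two pairs of classes are weak factorization systems on $V\mathbf{EM}$. By (B6), every object is fibrant and the weak equivalences are the Quillen equivalences.

For (3), let $N$ be any fibrant object of $V\mathbf{CPM}$, for instance a combinatorial $V$-model category. The initial object $0$ is effective. Lemma 6.0.1 applied to $0\to N$ gives an acyclic fibration $Q\to N$ with $Q$ cofibrant and in $V\mathbf{EM}$. This proves the first assertion.

If $N$ is also cofibrant, it is a retract of $Q$ and so belongs to $V\mathbf{EM}$. Thus $V\mathbf{EM}$ and the 2-category of all combinatorial $V$-model categories both consist of fibrant objects and both contain all cofibrant-fibrant objects.

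Any full sub-2-category with these two properties contains cofibrant replacements of its objects, and it contains cylinders on the cofibrant-fibrant ones. A functor on it that inverts weak equivalences therefore identifies homotopic maps between cofibrant-fibrant objects. As in Quillen's construction, cofibrant replacement then identifies its localization with the category of cofibrant-fibrant objects and homotopy classes of maps. So the two localizations agree.

For (4), the inclusion has the left adjoint $L$. It preserves fibrations, and it preserves and reflects weak equivalences. It remains to show that $\eta_M$ is a weak equivalence for cofibrant $M$. Such an $M$ is a retract of a cell complex over $0$, so we may assume that it is one. Then $M$ is effective by Proposition 5.2.1. Its saturation $\hat M$ lies in $V\mathbf{EM}$ and has the universal property of $LM$. The map $M\to\hat M$ is a weak equivalence by (B5). ∎

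**Remark 6.0.2.** The acyclic fibrations have a description that mentions only model categories. By [B, §9.3], they are the morphisms $F:M\to N$ with two properties:

- a cofibration of $M$ is acyclic whenever its image under $F$ is;
- every cofibration $FA\to B$ in $N$ lifts, up to isomorphism, to a cofibration out of $A$.

The proof above also shows that the cofibrant-fibrant objects of Barton's model 2-category, for effective $V$, were Quillen model categories all along.
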